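\documentclass[preprint,aps]{revtex4}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Tunneling: From Square Barriers to Arbitrary Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Is the tunneling time universal when the barrier is not square? The relation $\tau\approx1/\nu$ is empirical, and its known correction factors refer to uniform barriers. We determine the exact range of the phase time for lossless one-dimensional barriers of any profile and thickness in which the wave is evanescent. Every such barrier has the same transmission probability $T$ and the same phase time as a uniform barrier whose height lies between its own minimum and maximum. This is proved for electrons, for Bragg gratings, and for light and sound in frustrated total reflection with index ratio up to 3. For electrons it gives
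$\sqrt{T(1-T)}/4\pi<\nu\tau<(8+T)\sqrt{(1-T)/T}/12\pi$.
Both limits are optimal, and neither contains the height, shape or thickness of the barrier.
\end{abstract}

\maketitle

Hartman found that the phase time of a square barrier saturates as the barrier becomes opaque~\cite{Hartman}. Haibel and Nimtz noticed that measured photonic tunneling times lie close to one period of the carrier~\cite{Haibel},
\begin{equation}
\tau\approx1/\nu. \label{emp}
\end{equation}
Nimtz proposed that this relation extends to phonons and to electrons, with $\nu=E/h$, over twelve orders of magnitude in time~\cite{Nimtz}. Esposito calculated correction factors for opaque uniform barriers and for periodic stacks~\cite{Esposito}. For an electron and a square barrier of height $V$ the result is
\begin{equation}
\tau_A=\frac{\hbar}{\sqrt{E(V-E)}}=\frac1\nu\cdot\frac1{2\pi}\sqrt{\frac{E}{V-E}}. \label{espo}
\end{equation}

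The inequalities known to us for general profiles are lower bounds. Muga \emph{et al.} showed that $\tau\ge0$ for symmetric potentials without bound states~\cite{Muga}. Recently Han proved that $\tau$ is at least $\sqrt T$ times the optical transit time of a dielectric stack, and found the least opaque time at bounded contrast for dielectric stacks and for Dirac carriers~\cite{Han}. Han also showed that, for a given bound on the coupling, the uniform grating at band center is the fastest at its own transmission. These results allow regions of propagation inside the structure, where resonances can make the delay arbitrarily long.

Here we consider tunneling in the strict sense, with the wave evanescent throughout the barrier. We obtain the optimal upper and lower bounds at every transmission, and with them the complete set of possible times.

The barrier occupies $0\le x\le L$ and has a piecewise continuous profile. The time dependence is $e^{-i\omega t}$. Let $t$ be the flux-normalized transmission amplitude from one face to the other, and put
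\begin{equation}
T=|t|^2,\qquad R=1-T,\qquad \tau=\frac{d}{d\omega}\arg t .
\end{equation}
We treat three classes. In the first two the field obeys $f''=\kappa(x)^2f$ in the barrier, with $\inf\kappa^2>0$. It has real wave numbers $k_-$ and $k_+$ in the left and right leads, which may differ.

(I) \emph{Potential barriers.} Here $\kappa^2=U(x)-\lambda(\omega)$ and $k_\pm^2=\lambda(\omega)-U_\pm$, with $d\lambda/d\omega>0$. Electrons have $U=2mV/\hbar^2$ and $\lambda=2m\omega/\hbar$. The one-mode model of an undersized waveguide has $U=\omega_c(x)^2/c^2$ and $\lambda=\omega^2/c^2$.

(II) \emph{Dielectric barriers.} Here $\kappa^2=K^2-\omega^2\varepsilon(x)/c^2$ and $k_\pm^2=\omega^2\varepsilon_\pm/c^2-K^2$. The transverse wave number $K$ is held fixed and $\varepsilon$ is nondispersive. This describes frustrated total reflection of TE light, and of sound in a fluid of constant density. We assume $\varepsilon_\pm\le9\,\varepsilon_{\min}$, where $\varepsilon_{\min}=\inf\varepsilon(x)$.

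(III) \emph{Gratings.} The forward and backward envelopes obey the coupled-mode equations $f_\pm'=\pm i\delta f_\pm\mp ig(x)f_\mp$, with detuning $\delta=(\omega-\omega_B)/v$ and $\inf g>|\delta|$.

By the \emph{height} $q(x)$ we mean $\kappa(x)^2$ in classes I and II and $g(x)$ in class III. Write $q_0=\inf q$ and $q_1=\sup q$. Let $\tau_u(q,T)$ be the phase time of the uniform barrier of height $q$, between the same leads, whose thickness is chosen to give transmission $T$. The proof shows that this thickness exists and is unique.

\begin{theorem}
In each class $\tau_u(q,T)$ is continuous and strictly decreasing in $q$, and every barrier satisfies
\begin{equation}
\tau_u(q_1,T)\;\le\;\tau\;\le\;\tau_u(q_0,T). \label{main}
\end{equation}
Both inequalities are strict unless the barrier is uniform. Hence there is a unique $q_*\in[q_0,q_1]$ with $\tau=\tau_u(q_*,T)$, and the times attained at transmission $T$ by barriers with heights in $[q_0,q_1]$ fill exactly the interval (\ref{main}).
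\end{theorem}

The two limits are elementary functions. For an electron between leads at zero potential, with $p=(V-E)/E$, the square-barrier time~\cite{Hartman,Buttiker} takes the form
\begin{equation}
\tau_u=\frac\hbar E\left[\frac{\sqrt{R\,[4p+T(1-p)^2]}}{2p}+\frac{T(p-1)X}{4p^{3/2}}\right],
\qquad \sinh X=\frac{2\sqrt{pR/T}}{1+p}. \label{square}
\end{equation}

\begin{corollary}
Let an electron of energy $E=h\nu$ tunnel between leads at zero potential through a barrier with $E<V_0\le V(x)\le V_1$. Then
\begin{equation}
\frac{\sqrt{RT}}{4\pi}\;<\;\nu\tau\;<\;\frac{8+T}{12\pi}\sqrt{\frac RT}, \label{univ}
\end{equation}
and every value in this interval occurs for some barrier. Moreover,
\begin{equation}
\frac{\hbar\sqrt R}{\sqrt{E\max(E,V_1-E)}}\;\le\;\tau\;<\;\frac{\hbar}{\sqrt{E\min(E,V_0-E)}}. \label{simple}
\end{equation}
The time (\ref{espo}) with $V=V_0$ is an upper bound for all profiles $V(x)\ge V_0$ and all thicknesses if and only if $V_0\le2E$. It is then the least upper bound. All such barriers have $\tau<1/\nu$ if and only if $V_0\ge(1+1/4\pi^2)E\approx1.0253\,E$.
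\end{corollary}

The upper bound survives when the barrier mixes internal states such as spin. In that case $t$ and the reflection amplitude $r$ are matrices. An incident unit vector $e$ has transmission $T_e=\|te\|^2$ and mean delay
$\tau_e=\mathrm{Im}\,(\langle te,\partial_\omega t\,e\rangle+\langle re,\partial_\omega r\,e\rangle)$.
This is the expectation value of Smith's lifetime matrix~\cite{Smith}, referred to the faces of the barrier.

\begin{theorem}
Let $V(x)$ be a finite Hermitian matrix with $V(x)\ge V_0>E$ in the barrier and $V=0$ outside. For every state $e$ incident from one side, $\tau_e$ is at most the time (\ref{square}) of the square barrier with height $V_0$ and transmission $T_e$.
\end{theorem}

The mirrors used in optical experiments have too much contrast for coupled-mode theory. At their design frequency they obey an exact law of the same kind.

\begin{theorem}
Let $N$ nondispersive layers with indices $n_1,\dots,n_N$ lie between media $n_0$ and $n_{N+1}$, and let each be a quarter wave thick at the frequency $\nu$. Suppose that the index steps alternate in sign, and put $\rho_j=|n_j-n_{j-1}|/(n_j+n_{j-1})$. At normal incidence
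\begin{equation}
\nu\tau=\frac14\left(\frac{\sqrt R}{\rho_*}-1\right)\qquad\text{with}\qquad \min_j\rho_j\le\rho_*\le\max_j\rho_j . \label{stack}
\end{equation}
\end{theorem}

The Table lists the opaque limits of the uniform barriers. These expressions are known~\cite{Hartman,Esposito,Laude}. By Theorems 1 and 3, their values at the two extreme heights enclose every limit point of $\nu\tau$ as $T\to0$, whatever the profile.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline\hline
Barrier & Uniform $\nu\tau$ as $T\to0$ & Lower bound at & Upper bound at\\
\hline\hline
{\it Potential barrier} & $\sqrt{E/(V-E)}\,/\,2\pi$ & $\sup V$ & $\inf V$\\
\hline
{\it Undersized waveguide} & $\omega^2/(\pi c^2k\kappa)$ & $\sup\omega_c$ & $\inf\omega_c$\\
\hline
{\it Frustrated total reflection} & $K^2/(\pi k\kappa)$ & $\inf\varepsilon$ & $\sup\varepsilon$\\
\hline
{\it Bragg grating} & $\nu/(v\sqrt{g^2-\delta^2})$ & $\sup g$ & $\inf g$\\
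\hline
{\it Quarter-wave stack} & $(1/\rho-1)/4$ & $\max\rho_j$ & $\min\rho_j$\\
\hline\hline
\end{tabular}
\end{center}
\caption{Optimal bounds on the tunneling time of opaque barriers with arbitrary profile. The first three rows are written for equal leads, $k_\pm=k$.}
\end{table}

The proof of Theorem 1 has two parts. We first write $\tau$ as an integral along a curve in a plane, and then compare curves. The first part uses a form of Smith's identity~\cite{Smith,Winful}, and the plane is the hyperbolic plane on which transfer matrices act~\cite{Sanchez}. The comparison follows the idea of Miele's method for linear integrals in optimal control~\cite{Miele}. The essential choice is to compare barriers at equal transmission, with the opacity as the independent variable.

\emph{Proof of Theorem 1.} A prime denotes $d/dx$ and a dot denotes $\partial/\partial\omega$. All three classes can be written as
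\begin{equation}
\psi'=a\chi,\qquad \chi'=b\psi,\qquad a,b>0. \label{system}
\end{equation}
In classes I and II take $\psi=\sqrt{k_+}f$ and $\chi=f'/\sqrt{k_+}$. Then $a=k_+$ and $b=\kappa^2/k_+$, and we put $P_0=k_+/k_-$. In class III take $\psi=f_++f_-$ and $\chi=i(f_+-f_-)$. Then $a=g+\delta$ and $b=g-\delta$, and we put $P_0=1$.

Consider the solution with $(\psi,\chi)=(\sqrt{P_0},\,i/\sqrt{P_0})$ at $x=0$, and write its values at $x=L$ as $(A+iB,\,C+iD)$. The real matrix with rows $(A,B)$ and $(C,D)$ is the transfer matrix, and $AD-BC=1$. It carries the scattering data $(1+r,\,i(1-r))$ to $(t,\,it)$. Solving for $t$ gives
\begin{equation}
\frac2t=A+D+i(C-B),\qquad \frac4T=A^2+B^2+C^2+D^2+2 . \label{amp}
\end{equation}
Define $P=|\psi|^2$, $W=|\chi|^2$ and $y=\mathrm{Re}\,\bar\psi\chi$. Equation (\ref{system}) and its frequency derivative give
\begin{equation}
\frac{d}{dx}\,\mathrm{Re}\,(\bar\chi\dot\psi-\bar\psi\dot\chi)=\dot aW-\dot bP . \label{smith}
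\end{equation}
The real part on the left vanishes at $x=0$, so
\begin{equation}
F:=\frac12\int_0^L(\dot aW-\dot bP)\,dx=\frac12\,(C\dot A+D\dot B-A\dot C-B\dot D). \label{F}
\end{equation}
Let $\tilde F$ be the same quantity for the mirror image of the barrier and its leads. Mirroring inverts the transfer matrix and reverses the sign of the second component, which exchanges $A$ and $D$. It leaves $T$ unchanged. Therefore
$2(F+\tilde F)=(A+D)(\dot B-\dot C)-(B-C)(\dot A+\dot D)$.
By (\ref{amp}) the right side equals $4\tau/T$, that is,
\begin{equation}
\tau=\tfrac12\,T\,(F+\tilde F). \label{tau}
\end{equation}
It thus suffices to show that, at fixed $T$, the quantity $F$ lies between its values for the uniform barriers of heights $q_1$ and $q_0$. The same argument then applies to $\tilde F$, with the same two uniform barriers.

From (\ref{system}) and conservation of flux,
\begin{equation}
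P'=2ay,\qquad W'=2by,\qquad y'=aW+bP,\qquad PW-y^2=1 . \label{PWy}
\end{equation}
Since $y(0)=0$, we have $y>0$ for $x>0$. Put $z=(P+W)/2$ and $w=(P-W)/2$, so that $y^2=z^2-1-w^2$. Then $z'=(a+b)y>0$, and we may use $z$ as the independent variable. It starts at $z_0=(P_0+P_0^{-1})/2$ and, by (\ref{amp}), ends at $Z=2/T-1$. The barrier becomes a curve $w(z)$ on $[z_0,Z]$ with a fixed starting point and with slope
\begin{equation}
u=\frac{dw}{dz}=\frac{a-b}{a+b}\in(-1,1).
\end{equation}
A uniform barrier is a straight line, along which $z$ increases without bound. It reaches $Z$ at exactly one thickness, so $\tau_u$ is well defined.

In class III we have $\dot a=-\dot b=1/v$ and $z'=2gy$. Regarding $g$ as a function of $z$, we obtain
\begin{equation}
F=\frac1{2v}\int_1^Z\frac{z\,dz}{g\sqrt{z^2-1-w^2}},\qquad w(z)=\delta\int_1^z\frac{ds}{g(s)} . \label{grating}
\end{equation}
Increasing $g$ decreases both $1/g$ and $w^2$, so it decreases $F$. This proves (\ref{main}), its strictness, and the monotonicity of $\tau_u$ in class III.

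In classes I and II put $p=\kappa^2/k_+^2$ and $\tau_0=\dot k_+/2k_+>0$. Then $u=(1-p)/(1+p)$, so a lower barrier has a larger slope. The dispersion relations give $\partial_\omega\kappa^2=-\mu\,\partial_\omega k_+^2$ with
\begin{equation}
\mu=1-\sigma(1+p).
\end{equation}
In class I, $\sigma=0$. In class II, $\mu=\varepsilon/\varepsilon_+$ and $\sigma=c^2k_+^2/(\omega^2\varepsilon_+)$. Hence $\dot b=-(p+2\mu)\dot k_+$ and
\begin{equation}
\dot aW-\dot bP=\dot k_+\,[\,W+(p+2\mu)P\,]=\dot k_+\,[\,2z+(1-2\sigma)(1+p)P\,].
\end{equation}
Using $y'=k_+(W+pP)$ in the first form, and $dz=k_+(1+p)\,y\,dx$ in the second, we find
\begin{align}
F/\tau_0&=y(L)+2k_+\int_0^L\mu P\,dx \label{Fx}\\
&=\int_{z_0}^Z\Lambda\,dz,\qquad \Lambda=\frac{(1+u)z+(1-2\sigma)(z+w)}{\sqrt{z^2-1-w^2}} . \label{Fz}
\end{align}

Now take two barriers with heights in $[q_0,q_1]$ and the same $Z$. Let their curves be $w$ and $w+\Delta$, and suppose $d\Delta/dz\ge0$. This covers the comparison of any barrier with either of the two extreme uniform barriers, and the comparison of two uniform barriers. Interpolate by $w_\theta=w+\theta\Delta$ with $0\le\theta\le1$.

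The slopes of all these curves lie in one compact subinterval of $(-1,1)$. Hence $P=z+w_\theta$ and $W=z-w_\theta$ grow at least linearly from $P_0$ and $1/P_0$. It follows that $y^2\ge\mathrm{const}\cdot(z-z_0)$ with a positive constant independent of $\theta$. Also $0\le\Delta\le2(z-z_0)$. Thus $\partial_\theta\Lambda=O((z-z_0)^{-1/2})$ uniformly, and we may differentiate under the integral. We integrate the term $(z/y)\,d\Delta/dz$ by parts. The boundary term at $z_0$ vanishes because $\Delta/y\to0$ there, and we get
\begin{equation}
\frac1{\tau_0}\frac{dF}{d\theta}=\frac{Z\,\Delta(Z)}{y(Z)}+\int_{z_0}^ZG\,\Delta\,dz,
\qquad G=\frac{\partial\Lambda}{\partial w}-\frac d{dz}\frac zy . \label{var}
\end{equation}
The two terms of $G$ are
\[
\frac{\partial\Lambda}{\partial w}=\frac{1-2\sigma}y+\frac{[(1+u)z+(1-2\sigma)P]\,w}{y^3},
\qquad
\frac d{dz}\frac zy=\frac1y-\frac{z^2-zwu}{y^3}.
\]
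The slope $u$ cancels in their difference. With $y^2+Pw=(P^2+PW)/2-1$, what remains is
\begin{equation}
y^3G=(1-\sigma)P^2-\sigma\,(PW-2). \label{kernel}
\end{equation}

In class I this equals $P^2$ and is positive. In class II let $p_1=q_1/k_+^2$. Along every curve $dW/dP=(1-u)/(1+u)\le p_1$, so $W<1/P_0+p_1P$. Since $1-\sigma(1+p_1)=\varepsilon_{\min}/\varepsilon_+$,
\[
y^3G>\frac{\varepsilon_{\min}}{\varepsilon_+}\,P^2-\frac{\sigma}{P_0}\,P+2\sigma .
\]
This quadratic has negative discriminant if $\sigma/P_0^2<8\varepsilon_{\min}/\varepsilon_+$, that is, if $c^2k_-^2/\omega^2<8\varepsilon_{\min}$. The condition holds because evanescence and the contrast assumption give
\[
c^2k_-^2/\omega^2=\varepsilon_--c^2K^2/\omega^2<\varepsilon_--\varepsilon_{\min}\le8\,\varepsilon_{\min}.
\]
For the mirror image one uses $\varepsilon_+\le9\,\varepsilon_{\min}$ instead.

So $G>0$ in both classes. By (\ref{var}), $F$ increases strictly with $\theta$ unless $\Delta\equiv0$. Together with (\ref{tau}) this gives (\ref{main}), its strictness, and the monotonicity of $\tau_u$. Continuity in $q$ follows from (\ref{grating}) and (\ref{Fz}) by dominated convergence. The remaining statements follow from the intermediate value theorem. $\square$

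For a uniform barrier between equal leads in class I or II,
\[
P=1+(1+p^{-1})\sinh^2\kappa x,\qquad W=1+(1+p)\sinh^2\kappa x,\qquad y=\frac{1+p}{\sqrt p}\sinh\kappa x\cosh\kappa x .
\]
With $X=\kappa L$, Eqs.~(\ref{amp}), (\ref{tau}) and (\ref{Fx}) give $1/T=1+(1+p)^2\sinh^2X/4p$ and
\begin{equation}
\tau_u=\frac{4\tau_0}{\sqrt p}\;\frac{(1-\sigma)(1+p)^2\sinh X\cosh X+\mu(p-1)X}{4p+(1+p)^2\sinh^2X}. \label{uniform}
\end{equation}
Electrons have $4\tau_0=\hbar/E$, $\sigma=0$ and $\mu=1$, and expressing the hyperbolic functions through $T$ gives (\ref{square}). For a uniform grating, with $\gamma^2=g^2-\delta^2$, one finds $z=1+2(g/\gamma)^2\sinh^2\gamma x$ and
\[
\tau_u=\frac Tv\left(\frac{g^2}{\gamma^3}\sinh\gamma L\cosh\gamma L-\frac{\delta^2L}{\gamma^2}\right),\qquad \frac1T=1+\frac{g^2}{\gamma^2}\sinh^2\gamma L .
\]
Letting $L\to\infty$ gives the first four rows of the Table.

\emph{Proof of Corollary 1.} At fixed $T$ the function (\ref{square}) decreases strictly on $0<p<\infty$. As $p\to\infty$ it tends to $\hbar\sqrt{RT}/2E$. For $p\to0$ put $\beta=\sqrt{R/T}$. Then $X=2\beta\sqrt p\,(1-p)-\frac43\beta^3p^{3/2}+O(p^{5/2})$, and the two terms in the bracket of (\ref{square}) are
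\[
\frac{T\beta}{2p}+\beta\Big(1-\frac T2\Big)+O(p)\qquad\text{and}\qquad-\frac{T\beta}{2p}+T\beta+\frac{T\beta^3}3+O(p).
\]
Their sum tends to $\beta(8+T)/6$. Theorem 1 now gives (\ref{univ}), and square barriers attain every intermediate value.

For $p\ge1$, Eq.~(\ref{square}) gives $\tau_u\ge\hbar\sqrt R/(E\sqrt p)$, with equality at $p=1$. By monotonicity, $\tau_u\ge\hbar\sqrt R/E$ for $p\le1$. This proves the lower bound in (\ref{simple}).

For the upper bound, the prefactor in (\ref{uniform}) is $\tau_A$. The numerator of the remaining fraction minus its denominator is
\[
(1+p)^2\zeta+(p-1)X-4p,\qquad \zeta=\tfrac12(1-e^{-2X})<\min(X,\tfrac12).
\]
For $p\le1$ this is at most $p(3+p)\zeta-4p<0$. So $\tau_u<\tau_A$ at every thickness, and $\tau_u\to\tau_A$ as $X\to\infty$. For $p>1$ it is positive at large $X$, so $\tau_A$ is exceeded. In that case monotonicity still gives $\tau_u<\hbar\sqrt R/E<\hbar/E$. Finally, $\nu\tau_A\le1$ exactly when $p\ge1/4\pi^2$. $\square$

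\emph{Proof of Theorem 2.} By mirror symmetry of the hypotheses we may take $e$ incident from the right. Let $\psi$ be the scattering state and $\chi=\psi'/k$. Then (\ref{system}) holds with $a=k$ and $b=kp$, where $p=(V-E)/E$ is a Hermitian matrix and $p\ge p_0=(V_0-E)/E$. The boundary values of $(\psi,\chi)$ are $(te,\,-ite)$ at $x=0$ and $(e+re,\,-i(e-re))$ at $x=L$. We have $T_e>0$, since $te=0$ would force $\psi\equiv0$.

Identity (\ref{smith}) holds with inner products, and with $\langle\psi,\dot b\psi\rangle$ in place of $\dot bP$. The expression $\mathrm{Re}\,(\langle\chi,\dot\psi\rangle-\langle\psi,\dot\chi\rangle)$ equals $-2\,\mathrm{Im}\langle te,\dot te\rangle$ at $x=0$ and $2\,\mathrm{Im}\langle re,\dot re\rangle$ at $x=L$. Define $P=\|\psi\|^2/T_e$, $W=\|\chi\|^2/T_e$ and $y=\mathrm{Re}\langle\psi,\chi\rangle/T_e$. Integrating the identity gives
\[
\tau_e=T_e\,\tau_0\Big[\,y(L)+2k\int_0^LP\,dx\Big].
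\]
At $x=0$ we have $(P,W,y)=(1,1,0)$. At $x=L$, unitarity gives $(P+W)/2=2/T_e-1=Z$.

The conserved flux is $\mathrm{Im}\langle\psi,\chi\rangle=-T_e$. The Cauchy--Schwarz inequality therefore gives $W\ge\hat W:=(1+y^2)/P$. Put
\[
\hat p=\big(W-\hat W+\langle\psi,p\psi\rangle/T_e\big)/P\;\ge\;p_0 .
\]
Then $P'=2ky$ and $y'=k(\hat W+\hat pP)$, and consequently $\hat W'=2k\hat py$. These are the equations (\ref{PWy}) for a scalar barrier of class I with profile $\hat p$. By (\ref{Fx}), $\tau_e/T_e$ is the quantity $F$ of that barrier. Its curve ends at $\hat Z=(P+\hat W)/2|_{x=L}\le Z$.

The comparison proved above bounds $F$ by its value for the uniform barrier $p_0$ ending at $\hat Z$. Since $\Lambda>0$ for $\sigma=0$, that value increases when $\hat Z$ is replaced by $Z$. The uniform barrier is symmetric, so the resulting bound is $\tau_u/T_e$ by (\ref{tau}). $\square$

\emph{Proof of Theorem 3.} Use $\psi=\sqrt n\,f$ and $\chi=cf'/(\omega\sqrt n)$ with the local index $n$. In each layer (\ref{system}) holds with $a=-b=n\omega/c$, and $z$ is constant. Interface $j$ multiplies $\psi$ by $\sqrt{n_j/n_{j-1}}$ and $\chi$ by the reciprocal, which leaves $\bar\chi\dot\psi-\bar\psi\dot\chi$ unchanged. The derivation of (\ref{tau}) did not use the sign of $b$. It therefore applies, with $F=\sum_{j=1}^Nz_j/4\nu$, where $z_j$ is the value of $z$ in layer $j$.

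Following the tanh substitution of Ref.~\cite{Corzine}, put $\rho_j=\tanh\eta_j$, $s_j=\eta_1+\dots+\eta_j$, $s_0=0$ and $S=s_{N+1}$. Interface $j$ changes $\ln P$ by $\pm2\eta_j$ and $\ln W$ by the opposite amount. Each quarter-wave layer exchanges $P$ and $W$. Because the steps alternate in sign, their effects add. Thus $z_j=\cosh2s_j$ and $Z=\cosh2S$, so $T=1/\cosh^2S$ and $\sqrt R=\tanh S$. With $\xi_j=2s_j-S$, Eq.~(\ref{tau}) becomes
\[
4\nu\tau=\frac1{2\cosh^2S}\sum_{j=1}^N\big[\cosh2s_j+\cosh2(S-s_j)\big]=\frac1{\cosh S}\sum_{j=1}^N\cosh\xi_j .
\]
Since $\xi_j-\xi_{j-1}=2\eta_j$, we have $\cosh\xi_j+\cosh\xi_{j-1}=(\sinh\xi_j-\sinh\xi_{j-1})/\rho_j$. Summing over the $N+1$ interfaces gives
\[
4\nu\tau+1=\sqrt R\,\sum_{j=1}^{N+1}\frac{\alpha_j}{\rho_j},\qquad \alpha_j=\frac{\sinh\xi_j-\sinh\xi_{j-1}}{2\sinh S}.
\]
The weights $\alpha_j$ are positive and sum to one, which proves (\ref{stack}). $\square$

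The square-barrier estimate for helium ionization in Ref.~\cite{Nimtz} can now be tested for its dependence on shape. With the values $E=54.39$~eV and $V=78.98$~eV used there, Eq.~(\ref{espo}) gives $18.0$~as. (The tabulated $4.25$~as corresponds to omitting the square root from the factor $\sqrt{E/4\pi^2(V-E)}$.) By (\ref{simple}), every profile with $E<V(x)\le78.98$~eV has $\tau\ge12.1\sqrt R$~as. The $6$~as quoted there from the experiment~\cite{Eckle} would require $R<1/4$, so no opaque barrier of this kind reproduces it. There is no conflict with the experiment itself. The ionization barrier depends on time and has classical turning points, which places it outside our classes.

The results concern the phase time and say nothing about signal velocity. They do not cover absorption, TM polarization in class II, or potential wells inside the barrier. They do apply to wave packets whose spectrum lies below the barrier, because the mean arrival time, apart from the free flight, is an average of $\tau$ over the transmitted spectrum~\cite{Muga}.

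Within these limits, Hartman's bounded delay holds for arbitrary profiles, with optimal constants. The value $\nu\tau=1$ in Eq.~(\ref{emp}) is not fixed by tunneling alone. An opaque quarter-wave stack with equal steps has it at the index ratio $3/2$, whereas an electron can reach it only if the barrier dips below $1.026\,E$. The universal statement is Eq.~(\ref{main}): at a given transmission, the shape of a barrier affects its tunneling time only through an effective height between its lowest and highest points.

\end{document}
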